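\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hom}{{\rm Hom}(G,\R)}
\newcommand{\proofend}{\hfill$\Box$}

\begin{document}

\centerline{\Large\bf Return probabilities and the Kanda-Forst condition}
\centerline{\Large\bf for non-symmetric random walks on groups}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\quad We solve the stability problem for the return probabilities of non-symmetric random walks on the logarithmic scale. Let $\mu$ be an irreducible and aperiodic probability measure on an infinite finitely generated group. First, we prove that if $\mu$ is centered and has a finite second moment, then $-\log\mu^n(e)$ has the same order as for the simple random walk. Second, for any finitely supported $\mu$ on an amenable group, we find the order of the subexponential correction to $\mu^n(e)$, and we prove that $\mu$ behaves like its symmetrization exactly when the Kanda-Forst condition holds. Finally, we compare the transition probabilities at every pair of points. This shows that the Green metric is stable, and it extends to Markov chains with no group structure.

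\section{Introduction and main results}

Let $X$ be a random walk on a finitely generated group. The rate at which its return probabilities decay is one of the basic quantities attached to $X$, see \cite{VSC,Wo00}. For symmetric walks this rate depends only on the group. Pittet and Saloff-Coste \cite{PS00} proved that any two symmetric step distributions with generating support and finite second moment have the same return probabilities at even times, up to constant factors and a linear change of time. Their argument is spectral and needs a self-adjoint transition operator. A non-symmetric walk may have a drift, seen through a homomorphism into $\R$, and may then return far more rarely. The stability problem for non-symmetric walks asks whether such a drift is the only way in which a lack of symmetry can change the rate of decay. To our knowledge, this has remained open for general amenable groups.

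In what follows, $G$ is an infinite group with identity $e$, and $S$ is a finite symmetric generating set containing $e$. The word length of $g$ is $|g|$. For a probability measure $\mu$ on $G$, we write $\mu^n$ for its $n$-th convolution power and
$$
P_\mu(x,y):=\mu(x^{-1}y),\qquad P_\mu f(x):=\sum_g\mu(g)f(xg)
$$
for its transition kernel and transition operator. The symmetrization of $\mu$ is $\tilde\mu(g):=(\mu(g)+\mu(g^{-1}))/2$. We call $\mu$ {\it admissible} if it is irreducible and aperiodic, i.e., if for each $g\in G$ we have $\mu^n(g)>0$ for all large $n$. We call $\mu$ {\it centered} if $\sum_g|g|\mu(g)<\infty$ and
$$
\sum_g\chi(g)\mu(g)=0\quad\mbox{for all }\chi\in\Hom.
$$
The second moment of $\mu$ is $\sum_g|g|^2\mu(g)$. The notation $a_n\asymp b_n$ means that $a_n/b_n$ lies between two positive constants for all large $n$.

Our reference walk is the lazy simple random walk. Its step distribution $\nu$ is the average of $\delta_e$ and the uniform measure on $S$. Put
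$$
\Phi(n):=-\log\nu^n(e).
$$
The function $\Phi$ is subadditive and tends to infinity. It is nondecreasing because $0\le P_\nu\le I$ on $\ell^2(G)$. By Kesten's theorem \cite{Ke59}, $\Phi(n)=o(n)$ if $G$ is amenable, and $\Phi(n)\ge cn$ for some $c>0$ otherwise.

We briefly review what is known without symmetry. Upper bounds for $\mu^n(e)$ can be obtained by comparing Dirichlet forms (cf.\ \cite{VSC}), so the difficulty lies in the lower bound. For groups of polynomial growth, Alexopoulos \cite{Al02} obtained sharp estimates for finitely supported centered walks. Mathieu \cite{Ma06} studied chains that decompose into cycles, and proved a sector condition and Carne-Varopoulos upper bounds for them. Dungey \cite{Du08} showed that on an amenable group the transition operator is analytic precisely for centered walks. Brieussel, Tessera and Zheng \cite{BTZ26} recently proved concentration inequalities for the displacement of centered walks on polycyclic groups and some other solvable groups. The closest earlier result for all amenable groups is due to Dougall and Sharp \cite{DS24}. They proved that the exponential rate of $\mu^n(e)$ is the same as for the projected walk on the abelianization. For a finitely supported admissible $\mu$, this means that
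\begin{equation}\label{rate}
\lim_{n\to\infty}\mu^n(e)^{1/n}=r(\mu):=\min_{\chi\in\Hom}\sum_g e^{\chi(g)}\mu(g).
\end{equation}
For a centered walk, (\ref{rate}) gives $-\log\mu^n(e)=o(n)$, but no rate.

Our approach comes from the work of Hu and Sun \cite{HS12} on Hunt's hypothesis (H) for L\'evy processes on $\R^n$. They observed that a non-degenerate Gaussian component dominates the imaginary part of the L\'evy-Khintchine exponent $\psi$. This yields the condition $|{\rm Im}\,\psi|\le M(1+{\rm Re}\,\psi)$ of Kanda \cite{Ka76} and Forst \cite{F75}, and it forces the process to have the same polar sets as its symmetrization. In a degenerate case they split the process into two independent pieces, and showed that the Kanda-Forst condition amounts to a linear condition on the drift. We use the same scheme on a group. We split off a non-degenerate component of the walk, and show that its Dirichlet form dominates the asymmetry of the rest when the drift vanishes. For return probabilities the domination has to be proved for entropies rather than for quadratic forms, see Remark \ref{rem1}(iii).

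Here is our first result.

\begin{thm}\label{thm1}
Let $\mu$ be admissible and centered, with finite second moment. Then:
\begin{itemize}
\item[(i)] $-\log\mu^n(e)\asymp-\log\tilde\mu^n(e)\asymp\Phi(n)$;
\item[(ii)] For every admissible, centered and finitely supported $\eta$, there are constants $k\in\mathbf{N}$ and $C>0$ such that
$$
-\log\mu^n(x)\le C\,\frac nm\,\bigl(1-\log\eta^m(x)\bigr)
$$
for all $x\in G$, $m\ge1$ and $n\ge km$.
\end{itemize}
\end{thm}

The second result allows a drift. We say that $\mu$ satisfies the {\it Kanda-Forst condition} if, for some constant $M$ and all complex $f\in\ell^2(G)$,
\begin{equation}\label{KF}
|{\rm Im}\langle(I-P_\mu)f,f\rangle|\le M\,{\rm Re}\langle(I-P_\mu)f,f\rangle.
\end{equation}
On $\Z^d$ this reads $|{\rm Im}\,\psi|\le M\,{\rm Re}\,\psi$ with $\psi=1-\hat\mu$. The additive constant is dropped because we are concerned with large times. A {\it relation} is a word $\omega=(g_1,\dots,g_l)$, $l\ge1$, with $g_1\cdots g_l=e$. We write $N_\omega(g)$ for the number of indices $i$ with $g_i=g$.

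\begin{thm}\label{thm2}
Let $G$ be amenable, and let $\mu$ be admissible and finitely supported. Then
\begin{equation}\label{corr}
-\log\frac{\mu^n(e)}{r(\mu)^n}\asymp\Phi(n).
\end{equation}
Moreover, the statements below are equivalent:
\begin{itemize}
\item[(i)] $-\log\mu^n(e)\asymp-\log\tilde\mu^n(e)$;
\item[(ii)] $\mu$ is centered;
\item[(iii)] $\mu$ satisfies the Kanda-Forst condition (\ref{KF});
\item[(iv)] $\mu$ is a finite positive linear combination of functions $N_\omega$.
\end{itemize}
\end{thm}

The equivalence of (ii) and (iii) is essentially contained in \cite{Du08}, and (iv) $\Rightarrow$ (iii) is in \cite{Ma06}. We include short proofs. The main new assertions are (\ref{corr}) and (ii) $\Rightarrow$ (i).

\begin{rem}\label{rem1}\rm
(i) Every known estimate of the order of $\Phi$ now applies to non-symmetric walks. For example, $\Phi(n)\asymp n^{1/3}$ on polycyclic groups of exponential growth \cite{Al92,VSC}. Also $\Phi(n)\asymp n^{d/(d+2)}$ on the lamplighter groups $(\Z/2\Z)\wr\Z^d$ \cite{PS02} and on the free metabelian groups of rank $d\ge2$ \cite{SZ15}. A large class of other functions occurs as well \cite{BZ21}.

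(ii) Suppose that $\Phi(jn)\ge2\Phi(n)$ for some $j\in\mathbf{N}$ and all large $n$, as in the examples of (i). Theorem \ref{thm1} and (\ref{upper}) below then give constants $c>0$ and $k\in\mathbf{N}$ with
$$
\nu^{kn}(e)\le\mu^n(e)\le2\nu^{\lfloor cn\rfloor}(e)\quad\mbox{for all large }n.
$$
This is stability in the exact sense of \cite{PS00}. For an arbitrary group we prove only the logarithmic form, and we do not know whether the exact form always holds (cf.\ Remark \ref{rem2}(ii)). For groups of polynomial growth, the estimates of \cite{Al02} are sharper than ours.

(iii) Condition (\ref{KF}) alone gives no lower bound for $\mu^n(e)$. Let $G$ be the solvable group generated by the maps $g_1(t)=2t+1$ and $g_2(t)=t/2+1$, and let $\mu=(\delta_{g_1}+\delta_{g_2})/2$. Since $g_1g_2=(g_2g_1)^2$, the measure $\mu$ is centered. Theorem \ref{thm2} gives (\ref{KF}) for $(\mu+\nu)/2$. Then (\ref{KF}) holds for $\mu$ too, because $\nu$ is symmetric and its Dirichlet form is dominated by that of $\mu$. However, any nonempty product of $g_1$ and $g_2$ sends $0$ to a positive number, so $\mu^n(e)=0$ for all $n\ge1$.
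\end{rem}

Let $U_\mu:=\sum_{n\ge0}\mu^n$ be the Green function. When it is finite, the Green metric of Blach\`ere and Brofferio \cite{BB07} is $-\log(U_\mu(x^{-1}y)/U_\mu(e))$.

\begin{pro}\label{pro1}
Assume that $G$ has no subgroup of finite index isomorphic to $\Z$ or $\Z^2$. Let $\mu$ and $\eta$ be admissible, centered and finitely supported. Then there are $c,C>0$ such that
$$
U_\mu(x)\ge c\,U_\eta(x)^C\quad\mbox{for all }x\in G.
$$
Consequently, the identity map is a quasi-isometry between the Green metrics of $\mu$ and $\eta$.
\end{pro}

The comparison behind these results needs no group. Let $V$ be a countable set. A {\it cycle} of length $l\ge1$ is a sequence $\gamma=(x_0,\dots,x_l)$ in $V$ with $x_l=x_0$. We write $n_\gamma(x,y)$ for the number of indices $i$ with $(x_{i-1},x_i)=(x,y)$. A {\it cycle decomposition} of a Markov kernel $K$ is a representation $K=\sum_\gamma w_\gamma n_\gamma$ with weights $w_\gamma\ge0$. A kernel that has one is doubly stochastic. Put
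$$
\E_K(f):=\frac12\sum_{x,y}K(x,y)|f(x)-f(y)|^2.
$$

\begin{pro}\label{pro2}
Let $Q$ and $R$ be Markov kernels on $V$ that decompose into cycles of length at most $L$. Assume that each row of $Q$ has finite support, that $Q(x,x),R(x,x)\ge\delta>0$ for all $x$, and that $\E_R\le A\E_Q$ for some $A\ge1$. Let $P=\theta Q+(1-\theta)R$ with $0<\theta<1$. Then, for all $x,y\in V$ and $1\le m\le\theta n$,
$$
P^n(x,y)\ge\frac12\,Q^m(x,y)^{1+256AL^2n/(\delta^2m)}.
$$
\end{pro}

\begin{rem}\label{rem2}\rm
(i) Let $P$ and $Q$ be symmetric Markov kernels with finitely supported rows. Assume that $A^{-1}Q\le P\le AQ$ entrywise and that $\inf_xQ(x,x)>0$. Take $\theta=1/(2A)$. The kernel $R=(P-\theta Q)/(1-\theta)$ is symmetric and lies between $Q/(2A)$ and $2AQ$, so Proposition \ref{pro2} applies with $L=2$. It gives constants $k$ and $C$ with $P^{km}(x,y)\ge\frac12Q^m(x,y)^C$ for all $x,y$ and $m\ge1$. Thus the logarithm of the heat kernel is stable at each pair of points under a bounded change of conductances. By contrast, the Liouville property is not stable \cite{Ly87}.

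(ii) The exponent in Proposition \ref{pro2} cannot be replaced by $1$, whatever $m$ is chosen. On $(\Z/3\Z)^d$, let $Q$ stay put with probability $1/2$, and otherwise add a fair $\pm1$ to a uniformly chosen coordinate. Define $R$ in the same way with $+1$ in place of $\pm1$, and let $P=(Q+R)/2$. Then $L=3$, $\delta=1/2$ and $A=1$ for every $d$, and $Q^m(0,0)\ge3^{-d}$ for every $m$. For $n=10d$, Poissonization makes the coordinates independent and gives
$$
\sum_{j\ge0}e^{-n}\frac{n^j}{j!}P^j(0,0)=\Bigl(\frac b3\Bigr)^d,\qquad b:=1+2e^{-15/2}\cos\frac{5\sqrt3}4<1.
$$
Hence $P^n(0,0)\le C\sqrt d\,b^d\inf_mQ^m(0,0)$.
\end{rem}

Two more sections follow. Section 2 decomposes centered walks into cycles and derives a comparison lemma from entropy estimates for Markov bridges. The results stated above are proved in Section 3.

\section{Cycle decomposition and entropy of Markov bridges}

\subsection{Cycle decomposition}

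Suppose that $\mu=\sum_\omega w_\omega N_\omega$ for some relations $\omega$ and weights $w_\omega\ge0$. For each $\omega=(g_1,\dots,g_l)$ and each $x\in G$, give the weight $w_\omega$ to the cycle
\begin{equation}\label{translate}
(x,\ xg_1,\ xg_1g_2,\ \dots,\ xg_1\cdots g_l).
\end{equation}
These cycles form a cycle decomposition of $P_\mu$. Such a $\mu$ is the natural generalization of a walk that is centered in the sense of Mathieu \cite{Ma06}. We show that on an amenable group the linear condition on the drift already produces the relations. Averaging a cocycle against an invariant mean, as we do below, is a standard device.

\begin{lem}\label{lem1}
Let $G$ be amenable. Let $\lambda:G\to[0,\infty)$ have a finite support $F$ that generates $G$ as a semigroup, and assume that $\sum_g\chi(g)\lambda(g)=0$ for all $\chi\in\Hom$. Then $\lambda$ is a finite positive linear combination of functions $N_\omega$, where the relations $\omega$ have their letters in $F$.
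\end{lem}

\noindent{\bf Proof.} Let $W\subset\R^F$ be the subspace of vectors orthogonal to $\chi|_F$ for all $\chi\in\Hom$. Let $D$ be the convex cone generated by the $N_\omega$ with letters in $F$. Clearly $D\subset W$. We claim that
\begin{equation}\label{cone}
W\cap[0,\infty)^F\subset\overline D.
\end{equation}
Take $\ell\in\R^F$ with $\langle\ell,N_\omega\rangle\ge0$ for all these relations, and define
$$
h(x):=\inf\Bigl\{\sum_{i=1}^l\ell(g_i):\ l\ge1,\ g_i\in F,\ g_1\cdots g_l=x\Bigr\}.
$$
A word for $x$ followed by a fixed word for $x^{-1}$ is a relation, so $h(x)$ is finite. Also $h(xy)\le h(x)+h(y)$, and $h\le\ell$ on $F$. In particular,
$$
-h(y^{-1})\le h(xy)-h(x)\le h(y).
$$
Let $\chi(y)$ be the value of a right-invariant mean at the bounded function $x\mapsto h(xy)-h(x)$. Invariance and the identity
$$
h(xyy')-h(x)=[h(xyy')-h(xy)]+[h(xy)-h(x)]
$$
show that $\chi\in\Hom$. Moreover $\chi\le\ell$ on $F$. Thus $\langle\ell,v\rangle\ge\langle\chi,v\rangle=0$ for each $v\in W\cap[0,\infty)^F$, and (\ref{cone}) follows from the separation theorem.

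The set $W\cap(0,\infty)^F$ is open in $W$ and contains $\lambda$. By (\ref{cone}), $\lambda$ is an interior point of $\overline D$ in $W$. In finite dimensions a convex set and its closure have the same interior, so $\lambda\in D$. \proofend

\bigskip

For a relation $\omega=(g_1,\dots,g_l)$, put $\|\omega\|:=\sum_i|g_i|$.

\begin{lem}\label{lem2}
Let $G$ be amenable. Let $\mu$ be centered, with finite second moment and with $\mu>0$ on $S$. Then $\mu=\sum_\omega w_\omega N_\omega$, with weights $w_\omega\ge0$ for which the numbers $B_g:=\sum_\omega w_\omega N_\omega(g)\|\omega\|$ satisfy
\begin{equation}\label{Bg}
\sum_{g:\,\mu(g)>0}\frac{B_g^2}{\mu(g)}<\infty.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Choose $b\ge1$ such that $\sum_{|g|>b}|g|\mu(g)<\min_S\mu$. For $|g|>b$, let $\omega_g$ consist of $g$ followed by a shortest word in $S$ for $g^{-1}$. Then $\|\omega_g\|=2|g|$. The function
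$$
\lambda:=\mu-\sum_{|g|>b}\mu(g)N_{\omega_g}
$$
is nonnegative, is positive on $S$, and vanishes outside the ball of radius $b$. It is orthogonal to every $\chi\in\Hom$, because $\mu$ and the $N_{\omega_g}$ are. Lemma \ref{lem1} decomposes $\lambda$ into finitely many relations with letters in that ball. Together with the $\omega_g$, they decompose $\mu$.

If $|g|>b$, then $B_g=2|g|\mu(g)$, and these terms contribute at most $4\sum_g|g|^2\mu(g)$ to (\ref{Bg}). For each of the finitely many other $g$, the relations $\omega_{g'}$ contribute at most $2\sum_{g'}|g'|^2\mu(g')$ to $B_g$, so $B_g<\infty$. \proofend

\subsection{Entropy of Markov bridges}

For probability measures $\kappa$ and $\beta$ on a countable set, let $H(\kappa|\beta):=\sum\kappa\log(\kappa/\beta)$ be the relative entropy. When $\kappa\ll\beta$, we have the elementary bounds
\begin{equation}\label{elem}
\sum(\sqrt\kappa-\sqrt\beta)^2\le H(\kappa|\beta)\le\sum_{\beta>0}\frac{(\kappa-\beta)^2}\beta.
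\end{equation}
Let $K$ be a Markov kernel on $V$, and let $\rho$ be a finitely supported probability measure on $V$. Put $(\rho\otimes K)(x,y):=\rho(x)K(x,y)$ and
$$
I_K(\rho):=\min\{H(\kappa|\rho\otimes K):\ \mbox{both marginals of $\kappa$ equal }\rho\}.
$$
This is the functional of Donsker and Varadhan \cite{DV75}. It measures the cost of keeping the distribution of the chain equal to $\rho$ for one step. The next lemma bounds it by a Dirichlet form, and is our entropy version of the Kanda-Forst condition.

\begin{lem}\label{lem3}
Let $\rho$ be a finitely supported probability measure, and let $f=\sqrt\rho$.
\begin{itemize}
\item[(i)] If $K$ decomposes into cycles of length at most $L$ and $K(x,x)\ge\delta>0$ for all $x$, then $I_K(\rho)\le16L^2\delta^{-1}\E_K(f)$.
\item[(ii)] If $G$ and $\mu$ are as in Lemma \ref{lem2}, then
$$
I_{P_\mu}(\rho)\le C\max_{s\in S}\|f(\cdot\,s)-f\|_2^2,
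$$
where $C$ does not depend on $\rho$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} We start with any cycle decomposition $K=\sum_\gamma w_\gamma n_\gamma$, and assume that $K(x,x)\ge\delta$ for all $x$. Let $f_\gamma$ be the minimum of $f$ on $\gamma$. Define
$$
\kappa(x,y):=\sum_\gamma w_\gamma n_\gamma(x,y)f_\gamma^2\quad(x\ne y),\qquad
\kappa(x,x):=\rho(x)-\sum_{y\ne x}\kappa(x,y).
$$
For $x\ne y$ we have $\kappa(x,y)\le\rho(x)K(x,y)$, so $\kappa\ge0$. A cycle enters each point as often as it leaves it, so both marginals of $\kappa$ equal $\rho$. Put
$$
d(x,y):=\sum_\gamma w_\gamma n_\gamma(x,y)(f(x)-f_\gamma).
$$
For $x\ne y$, the deficit $\Delta(x,y):=\rho(x)K(x,y)-\kappa(x,y)$ satisfies
$$
0\le\Delta(x,y)\le2f(x)d(x,y).
$$
On the diagonal, $\kappa(x,x)-\rho(x)K(x,x)=\sum_{y\ne x}\Delta(x,y)$. By the Cauchy-Schwarz inequality, the square of this sum is at most $\sum_{y\ne x}\Delta(x,y)^2/K(x,y)$. Here and below, pairs with $K(x,y)=0$ are omitted. The upper bound in (\ref{elem}) now gives
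\begin{equation}\label{hold}
I_K(\rho)\le\Bigl(1+\frac1\delta\Bigr)\sum_{x:\,\rho(x)>0}\ \sum_{y\ne x}\frac{\Delta(x,y)^2}{\rho(x)K(x,y)}
\le\frac8\delta\sum_{x,y}\frac{d(x,y)^2}{K(x,y)}.
\end{equation}

(i) By the Cauchy-Schwarz inequality,
$$
\frac{d(x,y)^2}{K(x,y)}\le\sum_\gamma w_\gamma n_\gamma(x,y)(f(x)-f_\gamma)^2.
$$
If $x$ lies on $\gamma=(x_0,\dots,x_l)$, then $(f(x)-f_\gamma)^2\le L\sum_i(f(x_i)-f(x_{i-1}))^2$. Since $\sum_{x,y}n_\gamma(x,y)\le L$, the last sum in (\ref{hold}) is at most $2L^2\E_K(f)$.

(ii) Use the relations of Lemma \ref{lem2} and the cycles (\ref{translate}), with $\delta=\mu(e)$. Put $T:=\max_{s\in S}\|f(\cdot\,s)-f\|_2$. Right translations are isometries of $\ell^2(G)$, so $\|f(\cdot\,g)-f\|_2\le|g|T$ for all $g$.

Fix $g\in G$. The occurrences of the step $(y,yg)$ in the cycles (\ref{translate}) are indexed by the pairs $(\omega,i)$ with $\omega=(g_1,\dots,g_l)$ and $g_i=g$. The corresponding cycle $\gamma$ starts at $x=y(g_1\cdots g_{i-1})^{-1}$, and
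$$
f(y)-f_\gamma\le\sum_{j=1}^l|f(xg_1\cdots g_j)-f(xg_1\cdots g_{j-1})|.
$$
As a function of $y$, the right-hand side has $\ell^2$-norm at most $\|\omega\|T$. Minkowski's inequality yields $\sum_yd(y,yg)^2\le B_g^2T^2$. The claim follows from (\ref{hold}) and (\ref{Bg}). \proofend

\bigskip

Next we show that the marginals of a bridge have a small total Dirichlet energy. This is a discrete counterpart of the Fisher information term in the time-symmetric action of a Schr\"odinger bridge, see \cite{CGP16,Le14}.

\begin{lem}\label{lem4}
Let $Q$ be a doubly stochastic kernel with finitely supported rows and with $Q(z,z)\ge\delta>0$ for all $z$. Let $m\ge1$, and assume that $a:=-\log Q^m(x,y)<\infty$. Then there are finitely supported probability measures $\rho_0=\delta_x,\rho_1,\dots,\rho_m=\delta_y$ and couplings $\kappa_k$ of $\rho_k$ and $\rho_{k+1}$ such that
$$
\sum_{k=0}^{m-1}H(\kappa_k|\rho_k\otimes Q)=a,\qquad\sum_{k=0}^m\E_Q(\sqrt{\rho_k})\le\frac{16a}\delta.
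$$
\end{lem}

\noindent{\bf Proof.} Put $v_k(z):=Q^k(x,z)$ and $u_k(z):=Q^{m-k}(z,y)$. The chain from $x$, conditioned to be at $y$ at time $m$, has the one-step and two-step marginals
$$
\rho_k(z):=e^av_k(z)u_k(z),\qquad\kappa_k(z,z'):=e^av_k(z)Q(z,z')u_{k+1}(z').
$$
Let $\alpha_k:=\rho_k\otimes Q$ and $\beta_k(z,z'):=Q(z,z')\rho_{k+1}(z')$. Since $Q$ is doubly stochastic, $\beta_k$ is a probability measure. On the support of $\kappa_k$,
$$
\frac{\kappa_k(z,z')}{\alpha_k(z,z')}=\frac{u_{k+1}(z')}{u_k(z)},\qquad
\frac{\kappa_k(z,z')}{\beta_k(z,z')}=\frac{v_k(z)}{v_{k+1}(z')}.
$$
Take logarithms, integrate against $\kappa_k$ and sum over $k$. Both sums telescope. Since $u_m(y)=v_0(x)=1$ and $u_0(x)=v_m(y)=e^{-a}$, we get
\begin{equation}\label{both}
\sum_{k=0}^{m-1}H(\kappa_k|\alpha_k)=\sum_{k=0}^{m-1}H(\kappa_k|\beta_k)=a.
\end{equation}

Put $f_k:=\sqrt{\rho_k}$ and
$$
D_k:=\sum_{z,z'}Q(z,z')(f_k(z)-f_{k+1}(z'))^2=\sum(\sqrt{\alpha_k}-\sqrt{\beta_k})^2.
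$$
The lower bound in (\ref{elem}) gives $D_k\le2H(\kappa_k|\alpha_k)+2H(\kappa_k|\beta_k)$. Hence $\sum_kD_k\le4a$ by (\ref{both}). The diagonal terms of $D_k$ show that $\|f_k-f_{k+1}\|_2^2\le D_k/\delta$. Using double stochasticity again, we obtain
$$
\max\{\E_Q(f_k),\E_Q(f_{k+1})\}\le D_k+\|f_k-f_{k+1}\|_2^2\le\frac{2D_k}\delta.
$$
Therefore $\sum_{k=0}^m\E_Q(f_k)\le2\delta^{-1}\bigl(\sum_{k=0}^{m-1}D_k+D_{m-1}\bigr)\le16a/\delta$. \proofend

\bigskip

We now combine the two estimates. The steps of one component carry the distribution along its bridge, while all other steps hold the distribution fixed. The use of averaged logarithms to get heat kernel lower bounds goes back to Nash \cite{Na58}.

\begin{lem}\label{lem5}
Let $Q$ and $\delta$ be as in Lemma \ref{lem4}, and let $R$ be a Markov kernel. Assume that
\begin{equation}\label{dom}
\max\{I_Q(\rho),I_R(\rho)\}\le A\,\E_Q(\sqrt\rho)
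\end{equation}
for every finitely supported probability measure $\rho$. Let $P=\theta Q+(1-\theta)R$ with $0<\theta<1$. Then, for all $x,y\in V$ and $1\le m\le\theta n$,
$$
P^n(x,y)\ge\frac12\,Q^m(x,y)^{1+16An/(\delta m)}.
$$
\end{lem}

\noindent{\bf Proof.} Let $K_1,\dots,K_n$ be Markov kernels, and let $\sigma_0=\delta_x,\sigma_1,\dots,\sigma_n=\delta_y$ be finitely supported probability measures. For any couplings $\pi_j$ of $\sigma_{j-1}$ and $\sigma_j$, we have
\begin{equation}\label{chain}
(K_1\cdots K_n)(x,y)\ge\exp\Bigl(-\sum_{j=1}^nH(\pi_j|\sigma_{j-1}\otimes K_j)\Bigr).
\end{equation}
Indeed, let $(Z_j)$ be the Markov chain that starts at $x$ and has transition probabilities $\pi_j(z,z')/\sigma_{j-1}(z)$. Then $(Z_{j-1},Z_j)$ has law $\pi_j$, and $Z_n=y$. Hence
$$
(K_1\cdots K_n)(x,y)\ge E\prod_{j=1}^n\frac{\sigma_{j-1}(Z_{j-1})K_j(Z_{j-1},Z_j)}{\pi_j(Z_{j-1},Z_j)},
$$
and Jensen's inequality gives (\ref{chain}).

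We may assume that $a=-\log Q^m(x,y)$ is finite. Take $\rho_k$ and $\kappa_k$ from Lemma \ref{lem4}. Mark the indices $1,\dots,n$ independently, each with probability $\theta$. Put $K_j=Q$ if $j$ is marked, and $K_j=R$ otherwise. Then $P^n=E[K_1\cdots K_n]$. Let $\Omega_0$ be the event that at least $m$ indices are marked. A median of the binomial distribution is at least $\lfloor\theta n\rfloor$ (see \cite{KB80}), so $\Omega_0$ has probability at least $1/2$.

On $\Omega_0$, choose $m$ of the marked indices uniformly at random, and denote them by $t_1<\dots<t_m$. Put $t_0=0$ and $t_{m+1}=n+1$. Given $\Omega_0$, the law of $\{t_1,\dots,t_m\}$ is invariant under permutations of $\{1,\dots,n\}$, so it is uniform. Thus each gap $l_k:=t_{k+1}-t_k-1$, $0\le k\le m$, has conditional mean $(n-m)/(m+1)\le n/m$.

Set $\sigma_j:=\rho_k$ for $t_k\le j<t_{k+1}$. For $j=t_{k+1}$ with $0\le k<m$, we have $K_j=Q$, and we take $\pi_j=\kappa_k$. For $t_k<j<t_{k+1}$, we take for $\pi_j$ a minimizer in the definition of $I_{K_j}(\rho_k)$. By (\ref{chain}), (\ref{dom}) and Lemma \ref{lem4}, on $\Omega_0$ we have
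$$
(K_1\cdots K_n)(x,y)\ge\exp\Bigl(-a-A\sum_{k=0}^ml_k\E_Q(\sqrt{\rho_k})\Bigr).
$$
Apply Jensen's inequality conditionally on $\Omega_0$, and use the energy bound of Lemma \ref{lem4}. The result is
$$
P^n(x,y)\ge\frac12\exp\Bigl(-a-A\,\frac nm\,\frac{16a}\delta\Bigr),
$$
as required. \proofend

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm1}}

We begin with the easy direction. For every admissible $\mu$, with no moment or centering assumption, there is $c\in(0,1)$ such that
\begin{equation}\label{upper}
\sup_{x\in G}\mu^n(x)\le2\nu^{\lfloor cn\rfloor}(e),\qquad n\ge0.
\end{equation}
Like the comparison in \cite{PS00}, this follows from a trace inequality. Consider the von Neumann algebra generated by the right translations on $\ell^2(G)$, with the trace $\tau(T)=\langle T\delta_e,\delta_e\rangle$. Let $T_0,\dots,T_M$ be contractions in this algebra. Since $P_\nu\ge0$, the noncommutative H\"older inequality \cite[Theorem 4.2]{FK86} gives
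\begin{equation}\label{holder}
|\tau(T_0P_\nu T_1P_\nu\cdots P_\nu T_M)|\le\tau(P_\nu^M)=\nu^M(e).
\end{equation}

Choose $l$ with $\mu^l>0$ on $S$, and put $\theta=\frac12\min_S\mu^l$. Then $\mu^l=\theta\nu+(1-\theta)\mu'$ for a probability measure $\mu'$. Let $N=\lfloor n/l\rfloor$. Expand the $N$-th power in
$$
\mu^n(x)=\tau\bigl((\theta P_\nu+(1-\theta)P_{\mu'})^NP_\mu^{n-lN}P_{\delta_{x^{-1}}}\bigr).
$$
By (\ref{holder}), $\mu^n(x)\le E\,\nu^M(e)$, where $M$ is binomial with parameters $N$ and $\theta$. The Chernoff bound shows that $M<\theta N/2$ has probability at most $e^{-\theta N/8}$. For $m=\lfloor\theta N/8\rfloor$, we have $e^{-\theta N/8}\le2^{-m}\le\nu^m(e)$. Hence $\mu^n(x)\le2\nu^m(e)$. This proves (\ref{upper}) with $c=\theta/(16l)$, the case $n<l$ being trivial.

\bigskip

We turn to (ii). Choose $p$ such that $q:=\eta^p$ is positive on $S$. Then choose $l$ such that $\mu^l$ is positive on the finite support of $q$. Let $\theta$ now be half the minimum of $\mu^l$ on that support, and write
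$$
\mu^l=\theta q+(1-\theta)\mu'.
$$
Both $q$ and $\mu'$ are probability measures that are positive on $S$. They are centered and have finite second moments, since these properties are preserved by convolution and by linear combination. We claim that there is $C_1$ such that
\begin{equation}\label{key}
-\log\mu^{lN}(x)\le C_1\frac NM\bigl(1-\log q^M(x)\bigr),\qquad x\in G,\ \ 1\le M\le\theta N.
\end{equation}

Suppose that $G$ is amenable. For every $f\in\ell^2(G)$,
$$
\max_{s\in S}\|f(\cdot\,s)-f\|_2^2\le\frac{2}{\min_Sq}\,\E_{P_q}(f).
$$
So Lemma \ref{lem3}(ii), applied to $q$ and to $\mu'$, shows that $Q=P_q$ and $R=P_{\mu'}$ satisfy (\ref{dom}). Lemma \ref{lem5} then gives (\ref{key}).

Suppose that $G$ is not amenable. Kesten's theorem and (\ref{upper}), applied to $q$, give $c'>0$ such that $1-\log q^M(x)\ge c'M$ for all $x$ and $M$. Also $\mu^{lN}(x)\ge\theta^Nq(e)^{N-M}q^M(x)$. These two bounds imply (\ref{key}).

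It remains to adjust the times. Fix $j_0\ge1$ such that $\mu^j(e)>0$ and $\eta^j(e)>0$ for all $j\ge j_0$. Fix an integer $k\ge j_0+l+l(j_0+1)/\theta$. Given $m\ge1$ and $n\ge km$, define the integers $M$ and $N$ by
$$
j_0\le pM-m<j_0+p,\qquad j_0\le n-lN<j_0+l.
$$
Then $m/p\le M\le(j_0+1)m\le\theta N$, and $N/M\le pn/m$. Moreover,
$$
q^M(x)\ge c_1\eta^m(x),\qquad\mu^n(x)\ge c_1\mu^{lN}(x),
$$
where $c_1>0$ does not depend on $x$, $m$ or $n$. Substituting these bounds into (\ref{key}) proves (ii).

\bigskip

Last, we deduce (i). Apply (ii) with $\eta=\nu$, $x=e$ and $m=\lfloor n/k\rfloor$. Since $\Phi$ is nondecreasing, for $n\ge k$ we get
$$
-\log\mu^n(e)\le2kC(1+\Phi(n)).
$$
On the other hand, (\ref{upper}) and subadditivity give, for $n\ge1/c$,
$$
-\log\mu^n(e)\ge\Phi(\lfloor cn\rfloor)-\log2\ge\frac{\Phi(n)}{\lceil2/c\rceil}-\log2.
$$
As $\Phi(n)\to\infty$, it follows that $-\log\mu^n(e)\asymp\Phi(n)$. The measure $\tilde\mu$ satisfies the same hypotheses as $\mu$, so the same estimate holds for it. \proofend

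\subsection{Proof of Theorem \ref{thm2}}

We remove the drift by the classical exponential change of measure (cf.\ Stone \cite{St66}). The space $\Hom$ is finite-dimensional. Since the support of $\mu$ generates $G$ as a semigroup, each nonzero $\chi\in\Hom$ is positive at some point of that support. Hence $\Lambda(\chi):=\sum_ge^{\chi(g)}\mu(g)$ tends to infinity as $\chi\to\infty$, and it attains its minimum $r(\mu)$ at some $\chi_*$. Put
$$
\mu_*(g):=r(\mu)^{-1}e^{\chi_*(g)}\mu(g).
$$
This probability measure has the same support as $\mu$. It is centered, because the gradient of $\Lambda$ vanishes at $\chi_*$. Since $\mu^n(e)=r(\mu)^n\mu_*^n(e)$, Theorem \ref{thm1} gives (\ref{corr}).

\bigskip

\noindent (ii) $\Rightarrow$ (i): This is contained in Theorem \ref{thm1}.

\bigskip

\noindent (i) $\Rightarrow$ (ii): If $\mu$ is not centered, the gradient of $\Lambda$ at $0$ is nonzero, so $r(\mu)<1$. Then $-\log\mu^n(e)\ge-n\log r(\mu)$ grows linearly. But $-\log\tilde\mu^n(e)\asymp\Phi(n)=o(n)$, because $\tilde\mu$ is centered and $G$ is amenable. Thus (i) fails.

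\bigskip

\noindent (ii) $\Rightarrow$ (iv): Apply Lemma \ref{lem1} to $\lambda=\mu$.

\bigskip

\noindent (iv) $\Rightarrow$ (iii): By (\ref{translate}), $P_\mu$ decomposes into cycles of length at most some $L$. For a cycle $(x_0,\dots,x_l)$, the sum $\sum_i{\rm Im}\bigl(f(x_i)\overline{f(x_{i-1})}\bigr)$ does not change when a constant is added to $f$. It therefore equals
$$
\sum_i{\rm Im}\Bigl((f(x_i)-f(x_{i-1}))\,\overline{(f(x_{i-1})-f(x_0))}\Bigr),
$$
whose absolute value is at most $L\sum_i|f(x_i)-f(x_{i-1})|^2$. Summing over the cycles with their weights, we find
$$
|{\rm Im}\langle(I-P_\mu)f,f\rangle|\le2L\,\E_{P_\mu}(f)=2L\,{\rm Re}\langle(I-P_\mu)f,f\rangle.
$$

\noindent (iii) $\Rightarrow$ (ii): Let $(F_j)$ be a right F{\o}lner sequence, let $\chi\in\Hom$, and let $t>0$. Insert $f=|F_j|^{-1/2}e^{it\chi}1_{F_j}$ into (\ref{KF}) and let $j\to\infty$. We obtain
$$
\Bigl|\sum_g\mu(g)\sin(t\chi(g))\Bigr|\le M\sum_g\mu(g)\bigl(1-\cos(t\chi(g))\bigr).
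$$
Dividing by $t$ and letting $t\downarrow0$ gives $\sum_g\chi(g)\mu(g)=0$. \proofend

\subsection{Proof of Proposition \ref{pro1}}

Under the assumption on $G$, the theorems of Gromov and Varopoulos give $\nu^n(e)=O(n^{-3/2})$, see \cite[Chapter VI]{VSC}. By (\ref{upper}), $\sup_x\eta^n(x)=O(n^{-3/2})$, and likewise for $\mu$. In particular, both Green functions are bounded.

Let $x\ne e$ and $u:=U_\eta(x)>0$. There is a constant $C_2$, independent of $x$, and an integer $N\le C_2u^{-2}$ such that $\sum_{n>N}\eta^n(x)\le u/2$. Hence $\eta^m(x)\ge u^3/(2C_2)$ for some $1\le m\le N$. Theorem \ref{thm1}(ii) with $n=km$ gives
$$
U_\mu(x)\ge\mu^{km}(x)\ge\Bigl(\frac{u^3}{2eC_2}\Bigr)^{kC},
$$
where $e$ in the denominator is the base of the natural logarithm. The case $x=e$ only affects the constant $c$. Exchanging $\mu$ and $\eta$ and taking logarithms proves the statement on the Green metrics. \proofend

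\subsection{Proof of Proposition \ref{pro2}}

The kernel $Q$ is doubly stochastic, since it has a cycle decomposition. By Lemma \ref{lem3}(i) and the bound $\E_R\le A\E_Q$, condition (\ref{dom}) holds with $16AL^2/\delta$ in place of $A$. The assertion follows from Lemma \ref{lem5}. \proofend

\end{document}
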